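\documentclass[aps,pre,preprint,amsmath,amssymb]{revtex4}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\e{\epsilon}
\def\r{\rho}
\def\t{\tau}
\def\O{\Omega}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}
\def\bz{{\mathbf z}}

\begin{document}
\title{Exact Master Equations for Driven Fokker-Planck Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The reduction of a driven Fokker-Planck process to a finite rate process is shown to be possible without approximation. For a diffusion on an interval and any number of states, a master equation with strictly positive rates is constructed that is exact at every noise strength and every driving speed, also when wells appear or disappear. Its jump process can be generated from the trajectory of the diffusion so that the decoration of the discrete states is exact as well. At weak noise the states coincide with the wells up to an exponentially small probability, and arbitrary initial conditions are described with exponential accuracy, uniformly in time. For polynomially slow driving the exact rates reduce to the frozen Kramers rates. An exact two-state description is also obtained for bistable systems in any dimension.
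\end{abstract}
\maketitle

\section{Introduction}\label{I}
Many processes in physics, chemistry and biology dwell for long times near one of a few stable states and only rarely pass from one to another. It is then customary to discard the continuous variables and to keep only the probabilities of the states, which are supposed to obey a master equation. If parameters vary in time, as in stochastic resonance, the rates are commonly evaluated as though the parameters were frozen \cite{McNW}.

Talkner and \L uczka \cite{TL} derived this description by projecting the Fokker-Planck equation onto its instantaneous slow subspace. They recovered the continuous variable by decorating each discrete state with a random position. Their derivation is approximate and needs weak noise, slow driving and the absence of bifurcations. They pointed out that its corrections can produce negative rates when the driving becomes faster.

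For periodic driving, Kim, Talkner, Lee and H\"anggi \cite{KTLH} replaced the instantaneous eigenfunctions by Floquet functions and formulated equations for state specific densities and rates. To our knowledge it has not been shown that these can be chosen such that both the densities and the rates are nonnegative. Weak noise formulas for escape at finite frequencies were derived in Refs.~\cite{LRH,DR}. Among the rigorous results are an Eyring-Kramers law \cite{Be} and a reduction to a deterministic switching process \cite{LL}, both for exponentially slow driving.

Exact reductions are known for time-homogeneous processes under the name of intertwinings \cite{RP,DF}. Examples link birth and death chains to each other or to special diffusions \cite{inter}. Closest to our aim is the work of Kurtz and Swanson \cite{KS}. They couple a static diffusion to a finite chain and, for a one-dimensional double well, analyze when the chain tracks the wells.

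Here we show that on an interval none of the three restrictions of Ref.~\cite{TL} is needed. An exact master equation with positive rates exists for any number of states and any time dependence. The tools are classical: noncolliding particles \cite{KM}, invariant bundles of scalar parabolic equations \cite{CLM}, and the Bernstein-like bases of approximation theory \cite{CP}. The new observation is that in such a basis the driven Fokker-Planck equation is a birth and death equation, and that at weak noise the basis functions settle in the wells by themselves.

The slow subspace is constructed in Sect.~\ref{II}, the master equation in Sect.~\ref{III}, and the decoration in Sect.~\ref{IV}. Weak noise is treated in Sect.~\ref{V} and the limit of frozen rates in Sect.~\ref{VI}. Bistable systems, including higher dimensional ones, are discussed in Sect.~\ref{VII}, and Sect.~\ref{VIII} gives a summary. Three estimates are proved in the appendices.

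\section{The slow subspace}\label{II}
We consider an overdamped particle $X(t)$ between reflecting walls:
\begin{equation}
\partial_t\r=L(t)\r=(V'\r)'+\b^{-1}\r'',\qquad
V'\r+\b^{-1}\r'=0\quad\mbox{at } x=0,\pi .
\label{FP}
\end{equation}
The prime denotes $\partial_x$. The potential $V(x,t)$ is smooth on $[0,\pi]\times\mathbb R$, and each of its derivatives is bounded. Nothing else is assumed before Sect.~\ref{V}.

In one dimension every drift is a gradient. A smooth, uniformly positive diffusion coefficient $D(x,t)$ with bounded derivatives is made constant by a change of time and a coordinate proportional to $\int_0^xD^{-1/2}$. Hence eq.~(\ref{FP}) represents the general diffusion on an interval. After a rescaling we may take $\b\ge1$.

We write $\r(x,t|y,s)$ for the transition density and $\|\cdot\|$ for the $L^1$ norm. The letters $C$ and $c$ denote positive constants that may change from line to line but do not depend on $\b$ or on time.

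Fix the number $m$ of states. On the wedge $0<x_1<\dots<x_m<\pi$ define
\begin{equation}
K(\bx,t|\by,s)=\det\big[\r(x_i,t|y_j,s)\big],\qquad
\Delta(\bx)=\prod_{i<j}(\cos x_i-\cos x_j).
\end{equation}
By the Karlin-McGregor theorem \cite{KM}, $K$ is the transition density of $m$ independent copies of the particle that are removed when two of them meet. It is therefore nonnegative, and its integral $k$ over the wedge lies in $(0,1]$. By the Cauchy-Binet formula, $K$ propagates the determinant of any $m$ solutions of eq.~(\ref{FP}).

In Appendix~\ref{A} we prove that there is a time $\t_1=1+\theta\b$, with $\theta$ depending only on $m$, such that
\begin{equation}
e^{-C\b^2}k\,\Delta(\bx)\le K(\bx,t|\by,s)\le e^{C\b^2}k\,\Delta(\bx)
\qquad\mbox{for } t\ge s+\t_1 .
\label{two}
\end{equation}

Positive functions on the wedge are compared by the projective distance
\begin{equation}
d(\Phi,\Phi_1)=\ln\sup(\Phi/\Phi_1)-\ln\inf(\Phi/\Phi_1).
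\end{equation}
Birkhoff's theorem \cite{Bi} states that a positive linear map whose image has finite diameter $d_0$ contracts $d$ by the factor $\tanh(d_0/4)$. By eq.~(\ref{two}) this applies to every time step of length $\t_1$. Hence, as $s\to-\infty$, the function $K/k$ converges to a limit $W(\bx,t)$ that does not depend on $\by$. The convergence is uniform after division by $\Delta$, and
\begin{equation}
e^{-C\b^2}\Delta(\bx)\le W(\bx,t)\le e^{C\b^2}\Delta(\bx).
\label{W}
\end{equation}
Moreover, $K$ carries $W(\cdot,s)$ into a multiple of $W(\cdot,t)$. For $m=1$ the limit is the asymptotic state $\r_*(x,t)$, the only positive normalized solution that exists for all times.

The limit is again a determinant. To see this, fix a point $\boldsymbol\xi$ of the wedge. If $\Phi$ is the determinant of $m$ functions, then by Cramer's rule
\[
e_j(x)=\Phi(\xi_1,\dots,\xi_{j-1},x,\xi_{j+1},\dots,\xi_m)/\Phi(\boldsymbol\xi)
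\]
form a basis of their span, and $\det[e_j(x_i)]=\Phi(\bx)/\Phi(\boldsymbol\xi)$. This identity survives the limit. Thus $W(\cdot,t)$ determines an $m$-dimensional space $S(t)$, which we call the slow subspace.

Since a determinant fixes the span, eq.~(\ref{FP}) maps $S(s)$ onto $S(t)$. In particular, the elements of $S(t)$ are smooth and obey the boundary conditions. The space depends only on the past of the potential and is periodic if the potential is. For a static potential the eigenfunction expansion of $K$ shows that it is spanned by the first $m$ eigenfunctions of $L$.

\section{Arbitrary driving}\label{III}
We now select a basis of $S(t)$. Extend $W$ antisymmetrically and regard it as a function of $x=x_\a$ alone. Divide it by those factors of $\Delta$ that do not contain $x_\a$. The result is an element of $S(t)$, namely
\begin{equation}
\frac{W}{\Delta}\,\prod_{i<\a}(\cos x_i-\cos x)\prod_{i>\a}(\cos x-\cos x_i).
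\label{slice}
\end{equation}
The quotient $W/\Delta$ is symmetric and is bounded by eq.~(\ref{W}).

Let $x_i\to0$ for $i<\a$ and $x_i\to\pi$ for $i>\a$. Because $S(t)$ has finite dimension, the functions (\ref{slice}) have a limit point in $S(t)$. After normalization it is a probability density $\r_\a(x,t)$ with
\begin{equation}
e^{-C\b^2}\le\frac{\r_\a(x,t)}{(1-\cos x)^{\a-1}(1+\cos x)^{m-\a}}\le e^{C\b^2}.
\label{bern}
\end{equation}
Being smooth, $\r_\a$ behaves at the walls as
\begin{equation}
\r_\a\sim a_\a(t)\,x^{2\a-2},\qquad \r_\a\sim b_\a(t)\,(\pi-x)^{2m-2\a},
\qquad a_\a,\,b_\a>0 .
\label{ab}
\end{equation}

The orders of these zeros are distinct, so the $\r_\a$ form a basis. An element of $S(t)$ that vanishes at least to order $2\a-2$ at $0$ and to order $2m-2\g$ at $\pi$ is a combination of $\r_\a,\dots,\r_\g$ only. This shows that the limit point is unique. It also shows that $\r_\a$ is fixed by its normalization together with the vanishing of its first $\a-1$ even derivatives at $0$ and its first $m-\a$ even derivatives at $\pi$, counted from order zero. These conditions form a nonsingular linear system with coefficients smooth in $t$. Hence $\r_\a$ is smooth in $t$.

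The same construction applies to any space of smooth functions whose determinant $\Phi$ lies between two positive multiples of $\Delta$. If $\hat\r_\a$ is the resulting basis, eq.~(\ref{slice}) gives
\begin{equation}
\big|\ln(\r_\a/\hat\r_\a)\big|\le d(W,\Phi).
\label{stab}
\end{equation}

Now $\r_\a$ is a combination of $m$ solutions of eq.~(\ref{FP}) with time dependent coefficients. Therefore $(L-\partial_t)\r_\a$ also belongs to $S(t)$. The operator $L-\partial_t$ lowers the order of a zero at a wall by at most two. Consequently only the neighbors of $\a$ can appear:
\begin{equation}
(L-\partial_t)\r_\a=r_{\a-1,\a}\,\r_{\a-1}+r_{\a,\a}\,\r_\a+r_{\a+1,\a}\,\r_{\a+1},
\label{link}
\end{equation}
where terms with the index $0$ or $m+1$ are absent.

At each wall the lowest power on the left comes from $\b^{-1}\r_\a''$. Comparing coefficients we obtain
\begin{equation}
r_{\a-1,\a}=\frac{(2\a-2)(2\a-3)}{\b}\,\frac{a_\a}{a_{\a-1}},\qquad
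r_{\a+1,\a}=\frac{(2m-2\a)(2m-2\a-1)}{\b}\,\frac{b_\a}{b_{\a+1}} .
\label{rates}
\end{equation}
These rates are strictly positive, and by eq.~(\ref{bern}) they are bounded in time. Integration of eq.~(\ref{link}) over $x$ yields $r_{\a,\a}=-r_{\a-1,\a}-r_{\a+1,\a}$. We have arrived at the main result.

{\it For every $m$, every $\b$ and every time dependence of the potential, the function
\begin{equation}
\r(x,t)=\sum_{\a=1}^m p_\a(t)\,\r_\a(x,t)
\label{mix}
\end{equation}
solves the Fokker-Planck equation (\ref{FP}) if and only if
\begin{equation}
\dot p_\a(t)=\sum_{\g=\a\pm1}\big[r_{\a,\g}(t)\,p_\g(t)-r_{\g,\a}(t)\,p_\a(t)\big],
\label{ME}
\end{equation}
with the positive rates (\ref{rates}). The rates and the densities $\r_\a$ do not depend on $p$. They are determined by the past of the potential, and they are periodic or constant whenever the potential is.}

The asymptotic state $\r_*$ is always of the form (\ref{mix}). Indeed, probability vectors started at ever earlier times accumulate at a solution of eq.~(\ref{ME}) that exists for all times. The corresponding density (\ref{mix}) must then be $\r_*$.

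As a check take $V=0$, $\b=1$ and $m=3$. The densities are proportional to $(1+\cos x)^2$, $\sin^2x$ and $(1-\cos x)^2$. Eq.~(\ref{rates}) gives $r_{2,1}=r_{2,3}=1$ and $r_{1,2}=r_{3,2}=3/2$. The rate matrix has the eigenvalues $0,-1,-4$, which are the first three eigenvalues of $L$.

\section{Decoration along a trajectory}\label{IV}
The discrete process can be read off from the continuous one. We use a time dependent version of the coupling of Refs.~\cite{DF,KS}.

Let $X(s)$ have the density (\ref{mix}) with a probability vector $p(s)$. Set $Z(s)=\a$ with probability $p_\a\r_\a/\r$, evaluated at $X(s)$. Afterwards let $Z$ jump from $\a$ to $\g=\a\pm1$ with the intensity
\begin{equation}
r_{\g,\a}(t)\,\frac{\r_\g(X(t),t)}{\r_\a(X(t),t)} .
\label{int}
\end{equation}
The label $Z$ does not act back on $X$. The intensities may diverge at the walls, so we determine the law of $Z$ directly.

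Given $Z(s)=\a$, the position has the density $\r_\a(\cdot,s)$. Let $\Lambda(x,t)$ be the total intensity of jumps out of $\a$, and put
\begin{equation}
\eta(x,t)=\r_\a(x,t)\exp\int_s^t r_{\a,\a}(t')\,dt' .
\end{equation}
By eq.~(\ref{link}), $\partial_t\eta=L\eta-\Lambda\eta$, and the product $\Lambda\eta$ is bounded.

Replace $\Lambda$ by $\min(\Lambda,j)$. By Duhamel's formula this changes the solution by at most $\int_s^t\|(\Lambda-j)_+\eta\|\,dt'$, which vanishes as $j\to\infty$. The Feynman-Kac formula and monotone convergence therefore identify $\eta$ as the density of $X(t)$ on the event that $Z$ has not yet jumped.

The joint density for a first jump to $\g$, at time $t$ and position $x$, is then
\begin{equation}
r_{\g,\a}(t)\,\exp\Big(\int_s^t r_{\a,\a}\,dt'\Big)\,\r_\g(x,t).
\end{equation}
These jumps account for the entire loss of mass of $\eta$. Their times and targets are distributed as for the chain (\ref{ME}). Immediately after the jump the position has the density $\r_\g(\cdot,t)$, so the argument can be repeated. Since the rates are bounded, the jumps do not accumulate. Thus:

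{\it The process $Z(t)$ is exactly the Markov chain with the master equation (\ref{ME}). Given the history of $Z$ up to time $t$, the position $X(t)$ has exactly the density $\r_{Z(t)}(x,t)$.}

\section{Weak noise}\label{V}
So far the states have had no relation to wells. We call the potential {\it multistable} during a time interval if, at each of these times, $[0,\pi]$ consists of $4m-1$ intervals in the order
\[
\mbox{slope, well, slope, ridge, slope, well, \dots, well, slope,}
\]
and the following holds with a constant $c_0>0$. All lengths are at least $c_0$. One has $V''\ge c_0$ on the wells and $V''\le-c_0$ on the ridges. On each slope the force $-V'$ points to the adjacent well and has modulus at least $c_0$. The end points of the intervals move with speed at most $c_0/2$.

If the intervals can be kept fixed, the driving need not be slow. Each well contains one minimum $y_\a(t)$ and each ridge one maximum. The maxima separate the domains ${\cal D}_\a(t)$.

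From now on $\b$ is large and $\e$ stands for $e^{-c\b}$. We decrease $c$ finitely many times in order to absorb constants and powers of $\b$. Let $A_\a(t)$ be the well $\a$ enlarged by a small fixed margin, and let $\mu_\a=\r(\cdot,s+\t_1|y_\a(s),s)$. Appendix~\ref{B} derives the following two properties from multistability.

(i) With probability at least $1-\e$, a particle that starts in the well $\a$ stays in $A_\a$ during a time of order $\b^2$.

(ii) For every $y$ there is a probability vector $c_\a(y)$ with
$\|\r(\cdot,s+\t_1|y,s)-\sum_\a c_\a(y)\mu_\a\|\le\e$. If $y\in A_\g(s)$, then $c_\a(y)=\delta_{\a,\g}$.

\subsection{Localization of the states}
Put $\t=N\t_1$ with $N=\lceil C_1\b\rceil$, so that $\t=O(\b^2)$. The constant $C_1$ is chosen below. Suppose that the potential is multistable on $[t-\t,t]$, and define
\[
t_n=t-\t+n\t_1,\qquad w_n=K(\cdot,t_n|\by(t_0),t_0),\qquad \by(t)=(y_1(t),\dots,y_m(t)).
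\]

By (ii) and the multilinearity of determinants,
\begin{equation}
K(\bx,t_{n+1}|\by,t_n)=h(\by)\det[\mu_\a(x_i)]+O(\e)
\end{equation}
in $L^1$, where $h=\det[c_\a(y_j)]$ and $\mu_\a$ refers to $s=t_n$. Here $|h|\le1$, and $h=1$ on $A_1\times\dots\times A_m$. By (i), $w_n$ has mass $1-O(\e)$ on this set. Hence $w_{n+1}=\det[\mu_\a(x_i)]+O(\e)$. It follows that one time step maps any signed density $\nu$ on the wedge to a multiple of $w_{n+1}$ plus a remainder of norm at most $\e\|\nu\|$.

Let $\Phi$ be nonnegative, nonzero and propagated by $K$ from time $t_0$ on. Normalize it at $t_1$. Applying the last statement repeatedly to the remainder gives
\[
\Phi(t_{N-1})=\lambda w_{N-1}+\nu,\qquad \|\nu\|\le\e^{N-2}.
\]
By eq.~(\ref{two}), $\Phi(t_1)\ge e^{-C\b^2}w_1$. For large $C_1$ this implies $\lambda\ge e^{-C\b^2}$.

In the last step, eq.~(\ref{two}) bounds the image of $\nu$ pointwise by $e^{C\b^2}\|\nu\|\Delta$, while $w_N\ge e^{-C\b^2}\Delta$. For a sufficiently large $C_1$ we obtain
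\begin{equation}
d\big(\Phi(t),w_N\big)\le e^{C\b^2}\e^{N-2}\le\e .
\label{forget}
\end{equation}
In particular this holds for $\Phi=W$.

The function $w_N$ is the determinant of the densities
\begin{equation}
\sigma_\a(x)=\r\big(x,t\,|\,y_\a(t-\t),t-\t\big).
\end{equation}
Let $\hat\r_\a=\sum_\g n_{\g\a}\sigma_\g$ be the basis that Sect.~\ref{III} assigns to their span. By (i) the $\sigma_\g$ have nearly disjoint supports. Since $\|\hat\r_\a\|=1$, this gives $\sum_\g|n_{\g\a}|\le1+\e$.

For ordered points, all minors of the matrix $[\sigma_j(x_i)]$ are nonnegative, again by Ref.~\cite{KM}. Such matrices obey the Hadamard-Fischer inequality \cite{ES}: the determinant is at most any diagonal element times its complementary principal minor. That minor is the coefficient of $\sigma_\a(x)$ when the determinant is expanded in the row $x_\a=x$. The limit that defines $\hat\r_\a$ therefore yields $\hat\r_\a\le n_{\a\a}\sigma_\a$. Together with eqs.~(\ref{stab}) and (\ref{forget}) this proves:

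{\it If the potential is multistable on $[t-\t,t]$, then, whatever its earlier history,
\begin{equation}
\r_\a(x,t)\le(1+\e)\,\sigma_\a(x)\qquad\mbox{for all } x .
\label{loc}
\end{equation}
Consequently $\|\r_\a-\sigma_\a\|\le\e$, and the chain of Sect.~\ref{IV} indicates the occupied domain:}
\begin{equation}
\mbox{Prob}\,\big\{X(t)\notin{\cal D}_{Z(t)}(t)\big\}\le\e .
\label{track}
\end{equation}

\subsection{Arbitrary initial conditions}
Let the potential be multistable on $[s-\t,s+\t_1]$. By (i), (ii) and eq.~(\ref{loc}), $\mu_\a=\r_\a(\cdot,s+\t_1)+O(\e)$. So one time step maps any signed measure $\nu$ to
\begin{equation}
\sum_\a c_\a\r_\a(\cdot,s+\t_1)+\nu_1,\qquad
c_\a=\int c_\a(y)\,\nu(dy),\qquad \|\nu_1\|\le\e\|\nu\| .
\label{step}
\end{equation}
The sum evolves exactly according to eq.~(\ref{ME}), and $\|\nu_1\|$ cannot grow. Hence {\it for any initial distribution at time $s$ there is a probability vector $p(t)$ solving eq.~(\ref{ME}) such that
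\begin{equation}
\sup_{t\ge s+\t_1}\Big\|\r(\cdot,t)-\sum_\a p_\a(t)\r_\a(\cdot,t)\Big\|\le e^{-c\b},
\label{unif}
\end{equation}
no matter how the potential changes after $s+\t_1$.}

If multistability persists, the remainder can be absorbed as well. One step maps each $\r_\a$ to $\r_\a+O(\e)$, and these densities have nearly disjoint supports. The one-step transition matrix of the chain is therefore $1+O(\e)$, and its inverse has norm at most $2$.

Start from $\nu=\delta_y$ and iterate eq.~(\ref{step}). The $n$-th step produces coefficients of norm at most $\e^{n-1}$. Carry them back to time $s$ with the inverse matrices and call their sum $\chi_\a(y,s)$. After $n$ steps both the remainder and the neglected part of this sum are $O(\e^n)$. Since $\t_1=O(\b)$, we find for $t\ge s+\t_1$
\begin{equation}
\Big\|\r(\cdot,t|y,s)-\sum_{\a,\g}\r_\a(\cdot,t)\,p(\a,t|\g,s)\,\chi_\g(y,s)\Big\|\le Ce^{-c(t-s)} .
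\label{cond}
\end{equation}
Here $p(\a,t|\g,s)$ is the transition probability of the chain, and the $\chi_\g$ need not be nonnegative. The sum has the form proposed in Ref.~\cite{TL}. Its error now decays on the time scale of the intrawell relaxation, with constants independent of the noise.

\section{Recovering the frozen rates}\label{VI}
First let the multistable potential be static, with Boltzmann density $\r_0$. Write $\r_0=\sum_\a n_\a\r_\a$, where $n_\a$ is the stationary distribution of the chain. A birth and death chain obeys detailed balance, so
\[
\kappa_\a=r_{\a+1,\a}n_\a=r_{\a,\a+1}n_{\a+1}.
\]
The functions $u_\a=n_\a\r_\a/\r_0$ are nonnegative and add up to one. For $J_\a=\sum_{\g>\a}u_\g$, eq.~(\ref{link}) gives
\[
\b^{-1}(\r_0J_\a')'=\kappa_\a(\r_\a-\r_{\a+1}).
\]
Two integrations lead to
\begin{equation}
J_\a(y_{\a+1})-J_\a(y_\a)=\b\kappa_\a\int_{y_\a}^{y_{\a+1}}\frac{dx}{\r_0(x)}\int_0^x(\r_\a-\r_{\a+1})\,dx' .
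\label{flux}
\end{equation}
The inner integral is bounded by one. By eq.~(\ref{loc}) it equals $1-O(\e)$ on the ridge, which carries all but a fraction $\e$ of the integral of $1/\r_0$.

It remains to evaluate $n_\a$ and the left side. From $n_\g\r_\g\le\r_0$ and eq.~(\ref{loc}) we get
\[
n_\g\le(1+\e)\int_{{\cal D}_\g}\r_0\,dx\le2\pi\r_0(y_\g).
\]
For $x$ in a well $\a\ne\g$, eq.~(\ref{loc}) and the detailed balance of the diffusion give
\begin{equation}
u_\g(x)\le2n_\g\frac{\r(x,\t|y_\g,0)}{\r_0(x)}
=2n_\g\frac{\r(y_\g,\t|x,0)}{\r_0(y_\g)}\le\e .
\end{equation}
In the last step, (i) bounds the probability near $y_\g$, and eq.~(\ref{grad}) converts this into a bound on the density at the cost of a factor $C\b$.

Thus $u_\a=1-O(\e)$ on the well $\a$, and the left side of eq.~(\ref{flux}) is $1-O(\e)$. Also $n_\a=(1+O(\e))\int_{{\cal D}_\a}\r_0\,dx$, because the well carries all but a fraction $\e$ of this integral. Up to a factor $1+O(\e)$ the exact static rates are therefore
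\begin{equation}
r^{\rm fr}_{\a\pm1,\a}=\Big[\,\b\int_{{\cal D}_\a}e^{-\b V}dx\;\Big|\int_{y_\a}^{y_{\a\pm1}}e^{\b V}dx\Big|\,\Big]^{-1}
=\frac{\omega_\a\omega_b}{2\pi}\,e^{-\b\Delta V}\big[1+O(\b^{-1})\big].
\label{frozen}
\end{equation}
The second form follows by Laplace's method. In it, $\omega_\a^2$ and $-\omega_b^2$ are the curvatures at the minimum and at the intervening maximum, and $\Delta V$ is the barrier height.

Now let $V(x,t)=v(x,\O t)$, where $v$ has bounded derivatives, and suppose that the potential is multistable on $[t-\t,t]$. Let $W^{\rm fr}$ belong to the static potential $V(\cdot,t)$. Appendix~\ref{C} shows that
\[
d\big(W(t),W^{\rm fr}\big)\le\e+C\b^6\O\qquad\mbox{for }\b^6\O\le1 .
\]
By eq.~(\ref{stab}) the same bound controls the logarithms of $a_\a$ and $b_\a$, and hence those of the rates. We conclude that {\it for $\b^6\O\le1$}
\begin{equation}
r_{\a\pm1,\a}(t)=r^{\rm fr}_{\a\pm1,\a}(t)\,\big[1+O(e^{-c\b})+O(\b^6\O)\big].
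\label{limit}
\end{equation}
The error is relative for each rate separately, even if the barriers have very different heights. The master equation of Ref.~\cite{TL} is thus the slow driving limit of eq.~(\ref{ME}). We do not claim that the exponent $6$ is optimal.

\section{Bistable systems}\label{VII}
\subsection{The quartic oscillator}
Consider $V=x^4/4-x^2/2-F(t)x$ between walls at $x=\pm\ell$ with $\ell\ge2$. The length of the interval is immaterial for the preceding results. For $m=2$, eq.~(\ref{link}) reads
\begin{equation}
\partial_t\r_1=L\r_1+r_{2,1}(\r_1-\r_2),\qquad
\partial_t\r_2=L\r_2+r_{1,2}(\r_2-\r_1).
\label{bist}
\end{equation}
The density $\r_1$ vanishes at the right wall and $\r_2$ at the left one. The rates are
\begin{equation}
r_{2,1}=\frac{\r_1''(\ell,t)}{\b\r_2(\ell,t)},\qquad
r_{1,2}=\frac{\r_2''(-\ell,t)}{\b\r_1(-\ell,t)} .
\end{equation}
With these rates the two-state equation of McNamara and Wiesenfeld \cite{McNW} is exact.

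If $\sup|F|<2/(3\sqrt3)$, the potential is multistable with fixed intervals. One takes the ridge $|x|\le x_r$ and the wells $x_w\le|x|\le3/2$, where $x_r<1/\sqrt3<x_w$ are close enough to $1/\sqrt3$. Hence eqs.~(\ref{track}), (\ref{unif}) and (\ref{cond}) hold for $F=F_0\sin\O t$ at any fixed frequency. They also hold for aperiodic forces with bounded derivatives.

The preprint version of Ref.~\cite{TL} concluded for this model that frozen rates require $\O$ to decrease exponentially with $\b$. Eq.~(\ref{limit}) shows that a power law suffices.

For larger amplitudes one well disappears during part of the period. Eqs.~(\ref{ME}) and (\ref{bist}) remain exact, so the connection conditions across a bifurcation that were contemplated in Ref.~\cite{TL} are not needed. By eq.~(\ref{loc}) the states coincide with the wells again once multistability has been restored for a time $\t$.

\subsection{Higher dimensions}
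For two states the dimension plays no role. Let $L(t)$ be a smooth elliptic Fokker-Planck operator on a compact connected manifold. Detailed balance is not required. We take the separation of time scales as the hypothesis: (i) and (ii) hold at all times for two starting points $y_\a(t)$, disjoint sets $A_\a(t)$ and a time step $\t_1$ of order $\b$. We also assume that the transition density over one step lies between $e^{-C\b^2}$ and $e^{C\b^2}$. As in Sect.~\ref{II}, this provides the asymptotic state $\r_*$.

By (ii), one step maps a measure $\nu$ of zero total mass to $\lambda(\mu_1-\mu_2)+O(\e\|\nu\|)$ with $|\lambda|\le\|\nu\|/2$. By (i) and (ii), it maps $\mu_1-\mu_2$ to the next such difference up to $O(\e)$. A solution started from $\delta_{y_1}-\delta_{y_2}$ therefore stays, after rescaling, within $O(\e)$ of $\mu_1-\mu_2$ at the times $n\t_1$. Starting ever earlier and using parabolic compactness, we obtain a solution $g$ of zero mass that exists for all times and has the same property.

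Let $u_+(t)>0$ and $-u_-(t)<0$ be the maximum and the minimum of $g/\r_*$. Both $u_\pm$ are locally Lipschitz, and by the maximum principle they are nonincreasing. The nonnegative functions of the form $\r_*+\lambda g$ fill the segment between
\begin{equation}
\r_1=\r_*+g/u_-,\qquad \r_2=\r_*-g/u_+ .
\end{equation}
Direct substitution shows that these probability densities obey eq.~(\ref{bist}) for almost all $t$, with
\begin{equation}
r_{2,1}=-\frac{\dot u_-}{u_-}\,\frac{u_+}{u_++u_-}\ge0,\qquad
r_{1,2}=-\frac{\dot u_+}{u_+}\,\frac{u_-}{u_++u_-}\ge0 .
\label{nd}
\end{equation}
Hence the master equation is exact, and Sect.~\ref{IV} applies. On the set where $\r_\a$ vanishes, eq.~(\ref{bist}) forces $r_{\g,\a}\r_\g=0$ almost everywhere, and the intensity (\ref{int}) is set to zero there.

These densities are also localized. One step maps any measure of zero mass to a multiple of $g$ plus a remainder that has zero mass and relative norm at most $\e$. Let $\sigma_\a$ start from $y_\a$ at a time $n\t_1$ that lies between $N$ and $N+1$ steps before $t$. Iteration, followed by the upper bound on the transition density, gives
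\[
|\sigma_\a-\r_*-\lambda_\a g|\le e^{C\b^2}\e^{N-1}
\]
pointwise after $N$ steps. For large $C_1$ this is smaller than the lower bound on $\sigma_\a$. Thus $\r_*+\lambda_\a g$ is nonnegative then and at all later times, and so it lies on the segment.

By (i), these two points of the segment have $L^1$ distance $2-O(\e)$, whereas the segment has length at most $2$. Hence $\|\r_\a-\sigma_\a\|\le\e$. Eq.~(\ref{track}) follows with $A_\a$ in place of ${\cal D}_\a$, and eqs.~(\ref{unif}) and (\ref{cond}) follow as before.

\section{Summary}\label{VIII}
We have shown that a driven diffusion on an interval is linked exactly to a birth and death process with any prescribed number of states. The rates are positive and are determined by the past of the driving. Neither the master equation nor the decoration requires weak noise, slow driving or the absence of bifurcations.

Weak noise is needed only to identify the states with the wells and to describe arbitrary initial conditions. Both are achieved with exponentially small errors. Slow driving is needed only to replace the exact rates, which in general have no closed form, by the Kramers expressions.

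For more than two states our construction is restricted to an interval with reflecting walls, and some geometric restriction is unavoidable. For diffusion with unit coefficient and constant drift $v_0$ on a ring of length $2\pi$, the three slowest eigenvalues are $0$ and $-1\pm iv_0$. The eigenvalues of a constant three-state rate matrix obey $\sqrt3\,|\mbox{Im}\,\lambda|\le|\mbox{Re}\,\lambda|$ \cite{DD}. So for $\sqrt3\,|v_0|>1$ the result of Sect.~\ref{III} has no analog. For two states the dimension is arbitrary under the hypothesis of Sect.~\ref{VII}\,B. Networks of many wells in higher dimensions and unbounded state spaces remain open.

\appendix
\section{The two-sided bound}\label{A}
We use standard local $W^{2,p}$ and Schauder estimates for parabolic equations \cite{LSU}. In the variables $\b x$ and $\b t$ the coefficients of eq.~(\ref{FP}) and their derivatives are bounded uniformly in $\b\ge1$.

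Let $\r$ be a positive solution for $t>s$. The function $\zeta=\b^{-1}\partial_x\ln(e^{\b V}\r)$ vanishes at the walls and obeys
\begin{equation}
\partial_t\zeta=\b^{-1}\zeta''+(2\zeta-V')\zeta'-V''\zeta+\partial_tV' .
\end{equation}
Put $R=R_0+1/(t-s')$ with $s'>s$. For a large constant $R_0$, the function $(2\pi-x)R$ is a supersolution and $-(\pi+x)R$ is a subsolution, because the term $2\zeta\zeta'$ dominates. Letting $s'\downarrow s$ we get $|\zeta|\le C$ for $t\ge s+1/2$. The local estimates in the scaled variables then give
\begin{equation}
|(\ln\r)'|\le C\b,\qquad |(\ln\r)''|\le C\b^2\qquad\mbox{for } t\ge s+1 .
\label{grad}
\end{equation}
In particular, a normalized solution lies between $e^{-C\b}$ and $C\b$. This proves eq.~(\ref{two}) for $m=1$.

For $m\ge2$ we pass to a Dirichlet problem by a Darboux transformation and return by an interlacing integral, a device familiar from Ref.~\cite{AOW}. Choose a smooth positive initial function $\tilde\r$ that is proportional to $e^{-\b V(x,s)}$ near the walls. For $j=1,\dots,m-1$ choose smooth nondecreasing functions $I_j$ that rise from $0$ to $1$ strictly between $y_j$ and $y_{j+1}$. Set $I_0=1$ and $I_m=0$.

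Evolve $\tilde\r$ and $\tilde\r I_j$ by eq.~(\ref{FP}), which defines $I_j(x,t)$. With $f=e^{\b V/2}\tilde\r$, differentiation shows that $\psi_j=fI_j'$ vanishes at the walls and obeys
\begin{equation}
\partial_t\psi_j=\b^{-1}\psi_j''+q\psi_j,\qquad
q=\frac{V''}{2}-\frac{\b V'^2}{4}+\frac{\b\,\partial_tV}{2}+\frac2\b(\ln f)'' .
\label{darb}
\end{equation}
The initial data are compatible with the boundary conditions, so $q$ is bounded up to $t=s$. By eq.~(\ref{grad}), $|q|\le C\b$ for $t\ge s+1$, uniformly in the initial data.

The determinant $\Psi(\bz)=\det[\psi_j(z_i)]$ solves the heat equation with the potential $\sum_iq(z_i)$ on the wedge of dimension $m-1$. It vanishes on the boundary. Initially it is nonnegative, because the $I_j'$ have disjoint, ordered supports. By the maximum principle it remains nonnegative. At time $s+1+\theta\b$ it agrees within a factor $e^{C\theta\b^2}$ with the solution for $q=0$ that has the same values at time $s+1$.

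For $q=0$ the kernel over the time $\theta\b$ is proportional to
\begin{equation}
\sum_{1\le k_1<\dots<k_{m-1}}e^{-\theta\sum_ik_i^2}\det[\sin k_iz_j]\,\det[\sin k_iz_j'] .
\end{equation}
The lowest determinant is a multiple of
\[
\Delta_0(\bz)=\prod_i\sin z_i\prod_{i<j}(\cos z_i-\cos z_j).
\]
Now $\sin kz/\sin z$ is a polynomial in $\cos z$ of degree $k-1$ that is bounded by $k$. By Markov's inequality its $l$-th derivative is bounded by $k^{2l+1}$. Taking divided differences, we see that every determinant in the sum is at most $Ck_{m-1}^C\Delta_0$ in modulus.

We can therefore fix $\theta$ such that the kernel lies between $1/2$ and $3/2$ times its first term. At time $s+\t_1$ this gives $d(\Psi,\Delta_0)\le C\b^2$.

The determinant of the $m$ solutions $\tilde\r\,(I_{j-1}-I_j)$ is
\begin{equation}
\Phi(\bx)=\prod_{i=1}^m\tilde\r(x_i)\int_{x_1}^{x_2}\!dz_1\cdots\int_{x_{m-1}}^{x_m}\!dz_{m-1}\,
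\frac{\Psi(\bz)}{\prod_if(z_i)} .
\label{interl}
\end{equation}
This follows by adding columns and subtracting neighboring rows. The same integral over $\Delta_0$ alone is a multiple of $\Delta$, as one sees by taking $I_j=(-\cos x)^j$. By eq.~(\ref{grad}), $\tilde\r$ and $f$ vary in $x$ by at most a factor $e^{C\b}$. Hence $d(\Phi,\Delta)\le C\b^2$.

Finally let the initial $\tilde\r$ tend to $\sum_j\delta_{y_j}$. Then $\Phi$ tends to $K$, which proves eq.~(\ref{two}) for $t=s+\t_1$. At later times $K$ is a positive superposition of such one-step kernels, so the bound persists.

\section{Relaxation in the wells}\label{B}
Choose a margin $a<c_0/4$ so small that $V''\ge c_0/2$ within distance $2a$ of the wells and $V''\le-c_0/2$ within distance $a$ of the ridges. Let $A_\a$ be the $a$-neighborhood of the well $\a$.

During a time of order $\b^2$, and except for a probability $\e$, the integrated noise varies by less than $a/2$ on every unit time interval. On this event, the distance of a particle on a slope from the adjacent well grows by at most $a/2-c_0T/4$ in a time $T$. Reflection at a wall only reduces this distance. In the same way its distance from the adjacent ridge cannot fall by more than $a/2$.

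This proves (i). It also shows that a particle starting in $A_\a$ stays within $2a$ of the well. Furthermore, a particle at distance at least $a$ from all ridges reaches a well in a bounded time.

Two trajectories driven by the same noise separate at a rate of at least $c_0/2$ while both are within $a$ of the same ridge. For a given noise after time $s+1$, the positions at $s+1$ that remain there for a further time $T$ thus form a set of diameter at most $\pi e^{-c_0T/2}$. The position $X(s+1)$ is independent of that noise and has a density of at most $C\b$. Taking $T=\t_1/4$, we find that at time $s+\t_1/2$ the particle lies in some $A_\a$, except for a probability $\e$.

Next, two trajectories that start in the same $A_\a$ and are driven by the same noise approach each other at a rate of at least $c_0/2$. At time $s+\t_1-1$ their distance is at most $\e$, except for a probability $\e$. The gradient estimate for the backward equation in the scaled variables gives
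\[
\|\r(\cdot,t|y,t-1)-\r(\cdot,t|y',t-1)\|\le C\b\,|y-y'| .
\]
So all particles that are in $A_\a$ at time $s+\t_1/2$ have, up to $O(\e)$, the same final density. The particle started at $y_\a(s)$ is among them, hence this density is $\mu_\a$. This proves (ii).

\section{Comparison with the frozen potential}\label{C}
Fix $t$ and let $s=t-\t$. We carry out the construction of Appendix~\ref{A} for the driven potential and for the frozen one, with the same initial $I_j$. In each case we start with $\tilde\r=e^{-\b V}$. In the frozen case $\tilde\r$ is stationary.

In the driven case $\phi=e^{\b V}\tilde\r$ starts from $1$, has zero derivative at the walls, and obeys
\begin{equation}
\partial_t\phi=\b^{-1}\phi''-V'\phi'+\b(\partial_tV)\phi .
\end{equation}
The maximum principle gives $|\ln\phi|\le C\b\O\t\le C\b^3\O$. In the scaled variables, $\phi-1$ has zero initial data and a source of order $\O$. The Schauder estimate therefore yields $\b^{-2}|(\ln\phi)''|\le C\b^3\O$.

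On $[s,t]$ the two potentials and their $x$-derivatives differ by $O(\b^2\O)$. Since $f=e^{-\b V/2}\phi$, the two functions $q$ of eq.~(\ref{darb}) differ by $O(\b^4\O)$. The initial values of $\Psi$ agree within a factor $\exp O(\b^3\O)$. By the maximum principle the final values agree within a factor $\exp O(\b^4\O\t)=\exp O(\b^6\O)$.

Eq.~(\ref{interl}) now gives $d(\Phi,\Phi^{\rm fr})\le C\b^6\O$ at time $t$. Both determinants are nonnegative from time $s$ on. By eq.~(\ref{forget}) they lie within distance $2\e$ of $W(t)$ and $W^{\rm fr}$, respectively. This is the bound used in Sect.~\ref{VI}.

\end{document}
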